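\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}
\def\labelenumi{\rm(\roman{enumi})}
\begin{document}
\title{Volume-Preserving Holomorphic Maps with Ranges of Finite Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Volume-preserving holomorphic maps, projection method, value distribution}

\begin{abstract}
For $n\ge2$ we construct holomorphic maps $\C^n\to\C^n$ with Jacobian
determinant $1$ whose range has finite volume. This settles a problem left
open by Rosay and Rudin. In fact, every measurable set is contained in the
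range of a map with Jacobian determinant $1$ which exceeds it by
arbitrarily small volume.

The part of the range outside the ball of radius $R$ can have volume
$O((\log R)^{-a})$ for every $a<n-1$, but for no $a>n-1$.
\end{abstract}
\maketitle

\section{Introduction}

Rosay and Rudin showed in \cite{RR} that for $n\ge 2$ there is a
holomorphic map $F:\C^n\to\C^n$ whose Jacobian determinant $JF$ does not
vanish identically and whose range $F(\C^n)$ has finite volume. They left
open whether such a map can satisfy
\[
JF\equiv 1,
\]
or at least have a Jacobian determinant without zeroes.

An injective map can not have a range of finite volume, because $|JF|^2$ is
not integrable. The best result in that direction is again due to Rosay and
Rudin (\cite{RR2}): the volume of a Fatou--Bieberbach domain inside the
ball of radius $R$ may tend to infinity arbitrarily slowly. More recently,
Oka theory has provided many domains which are ranges of entire maps
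(\cite{F17}, \cite{K}), but these results give no control of the Jacobian.
To our knowledge the problem has remained open.

In this paper we solve it affirmatively, and we determine the critical
exponent for the decay of the volume of the range at infinity. The results
are collected in Theorem~\ref{summary}.

Our arguments resemble the projection method which Winkelmann developed for
tame discrete sets (\cite{W}, \S6; see also \cite{W08}). It has two parts.
First, if a projection is proper on a set, then motions along the fibers
can be prescribed independently over separate parts of the base. Second,
one may tolerate exceptional parameters, provided their measures are small
enough to be summed. This is the purpose of his {\em spreading families}.

We work with open sets instead of discrete ones. In
\S\ref{sec-proj} we cut a polydisc into slabs along a projection and move
each slab to a prescribed place, losing control only on sets of summable
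measure. In \S\ref{sec-spread} a spreading estimate with an explicit rate
shows that ranges can not be too thin.

\section{Ranges of volume-preserving maps}

\subsection{Notation}
Throughout, $n\ge2$. Lebesgue measure is denoted by $\lambda$ in every
dimension, and $\|\cdot\|$ is the maximum norm. Discs and polydiscs are
closed and have positive radii. The interior of a set $P$ is $P^\circ$.

\begin{definition}
A holomorphic map $F:\C^n\to\C^n$ is {\em volume-preserving} if
$JF\equiv1$. Its {\em tail volume} is
\[
\tau_F(R)=\lambda\{y\in F(\C^n):\|y\|>R\}.
\]
The set of all surjective volume-preserving maps is denoted by
$\mathcal S$.
\end{definition}

Injectivity is not required. The set $\mathcal S$ is closed under
composition.

\subsection{Results}

\begin{theorem}\label{summary}
Let $\varepsilon>0$.
\begin{enumerate}
\item (Corollary~\ref{outer})
For every measurable set $A\subset\C^n$ there is a volume-preserving map
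$F$ with
\[
A\subset F(\C^n),\qquad \lambda(F(\C^n)\setminus A)<\varepsilon.
\]
In particular, the range can have volume less than $\varepsilon$, and it
can be dense at the same time.
\item (Corollary~\ref{most})
For every non-empty open set $U\subset\C^n$ there is a volume-preserving
map which sends all points outside a set of volume less than $\varepsilon$
into $U$.
\item (Theorem~\ref{thin})
For every $a<n-1$ there is a volume-preserving map $F$ with
$\tau_F(R)=O((\log R)^{-a})$.
\item (Theorem~\ref{thick})
For every $a>n-1$ and every volume-preserving map $F$,
\[
\limsup_{R\to\infty}\,(\log R)^a\tau_F(R)=+\infty.
\]
\end{enumerate}
\end{theorem}

The proofs of (i) and (iii) are independent, and each of them solves the
problem of Rosay and Rudin.

\subsection{A conjecture}
We do not decide the borderline case $a=n-1$. The local example in the
appendix suggests the following.

\begin{conjecture}
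There is a volume-preserving map with $\tau_F(R)=O((\log R)^{1-n})$.
\end{conjecture}

\section{Preparations}

\subsection{Locally biholomorphic maps}

\begin{lemma}\label{basic}
Let $G$ be a volume-preserving map.
\begin{enumerate}
\item $\lambda(G(E))\le\lambda(E)$ for every Borel set $E$.
\item Let $L,K$ be compact and $U$ open with $K\subset G(L^\circ)$ and
$G(L)\subset U$. Then both inclusions remain true for every entire map
which is sufficiently close to $G$ on $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Split $E$ into countably many Borel sets, each contained in an open
set on which $G$ is injective.

(ii) The second inclusion is clearly stable. For $y\in K$ choose a closed
ball in $L^\circ$ on which $G$ is injective and whose center is mapped to
$y$. By Rouch\'e's theorem, the image of this ball under any map close to
$G$ contains a fixed neighborhood of $y$. Finitely many of these
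neighborhoods cover $K$.
\end{proof}

\subsection{Functions without critical points}
The next lemma is an elementary case of approximation by non-critical
functions (\cite{GN}, \cite{F03}). We include a proof, since we also need
surjectivity.

\begin{lemma}\label{runge}
Let $\Delta_0,\ldots,\Delta_m\subset\C$ be disjoint discs, let
$\ell_0,\ldots,\ell_m$ be non-constant affine functions and let $\eta>0$.
Then there is a surjective entire function $f$ such that $f'=e^p$ for a
polynomial $p$ and
\[
|f-\ell_i|<\eta,\quad |f'-\ell_i'|<\eta\quad\text{on }\Delta_i
\qquad(0\le i\le m).
\]
\end{lemma}

\begin{proof}
Join $\Delta_{i-1}$ to $\Delta_i$ by a smoothly embedded arc
$\gamma_i:[0,1]\to\C$, such that the arcs are disjoint and meet the discs
only in their end points. The union $X$ of the discs and arcs is compact
and contractible, and $\C\setminus X$ is connected.

Choose smooth paths $\kappa_i:[0,1]\to\C$ with nowhere vanishing
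derivative which agree with $\ell_{i-1}\circ\gamma_i$ near $0$ and with
$\ell_i\circ\gamma_i$ near $1$. Define $g:X\to\C^*$ by
\[
g|_{\Delta_i}=\ell_i',\qquad g(\gamma_i(t))=\kappa_i'(t)/\gamma_i'(t).
\]
Then $g$ is continuous. Fix $z_0\in\Delta_0$. Integrating along a path in
$X$ gives
\[
\ell_0(z_0)+\int_{z_0}^z g(\zeta)\,d\zeta=\ell_i(z)\quad\forall z\in\Delta_i,
\]
and these paths can be chosen of bounded length.

Write $g=e^q$ with $q$ continuous on $X$. Since $q$ is constant on each
disc, Mergelyan's theorem yields a polynomial $p$ as close to $q$ on $X$
as we wish. We may assume $\deg p\ge2$. Then
$f(z)=\ell_0(z_0)+\int_{z_0}^ze^{p}$ satisfies the required estimates.

Suppose that $f$ omits a value $c$. As $f$ has finite order, $f-c=e^h$
for a polynomial $h$. From $e^p=h'e^h$ we see that $h'$ has no zeroes.
Hence $h$ is affine and $p-h$ is constant, contradicting $\deg p\ge2$.
\end{proof}

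\section{Projection method}\label{sec-proj}

\subsection{Folding a polydisc}

\begin{proposition}\label{fold}
Let $P=\Delta_0\times Q$ be a polydisc in $\C\times\C^{n-1}$ centered at
the origin. Let $N\subset\C^n$ be open and non-empty, $K\subset N$ compact
and $\delta,R_0>0$.

Then there are $\theta\in\mathcal S$, a polydisc
$P'=\{|z|\le R\}\times Q\supset P$ with $R\ge R_0$ and a compact set
$L\subset P'\setminus P$ such that
\begin{enumerate}
\item $\|\theta(x)-x\|<\delta$ for all $x\in P$,
\item $K\subset\theta(L^\circ)$ and $\theta(L)\subset N$,
\item $\lambda(P'\setminus(P\cup L))<\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose polydiscs $T_1,\ldots,T_l\subset N$ with $l\ge1$ and compact sets
$K_i\subset T_i^\circ$ with $K=\bigcup K_i$. Choose discs
$\Delta_1,\ldots,\Delta_l$, disjoint from each other and from $\Delta_0$,
with
\begin{equation}\label{eqvol}
\lambda(\Delta_i\times Q)=\lambda(T_i).
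\end{equation}
Fix $R\ge R_0$ such that $\{|z|<R\}$ contains $\Delta_0,\ldots,\Delta_l$.

By Vitali's covering theorem there are further discs
$\Delta_{l+1},\ldots,\Delta_m$ in $\{|z|<R\}$, each with
$\lambda(\Delta_i\times Q)\le\lambda(T_1)$, such that all the discs
$\Delta_0,\ldots,\Delta_m$ are disjoint and (iii) holds for
\[
L=\bigcup_{i=1}^m\Delta_i\times Q.
\]
For $i>l$ choose a polydisc $T_i\subset T_1$ satisfying \eqref{eqvol}.
Put $T_0=P$. Note that the polydiscs $T_i$ are allowed to overlap.

For $0\le i\le m$ let
\[
A_i(x)=(\alpha_{i1}x_1+b_{i1},\ldots,\alpha_{in}x_n+b_{in}),\qquad
\alpha_{ij}>0,
\]
be the map of this form which sends $\Delta_i\times Q$ onto $T_i$. Then
$A_0$ is the identity, and \eqref{eqvol} implies $\prod_j\alpha_{ij}=1$.

Lemma~\ref{runge} gives a surjective function $f$ with $f'=e^p$ such that
$f(z)$ is close to $\alpha_{i1}z+b_{i1}$ and $f'$ is close to
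$\alpha_{i1}$ on each $\Delta_i$. Runge's theorem gives polynomials
$h_2,\ldots,h_n$ and $q_2,\ldots,q_{n-1}$ such that $h_j$ is close to
$b_{ij}$ and $q_j$ is close to $\log\alpha_{ij}$ on each $\Delta_i$. Put
$q_n=-p-\sum_{j=2}^{n-1}q_j$. Then $e^{q_n}$ is close to $\alpha_{in}$ on
$\Delta_i$. Define
\[
\theta(x)=\left(f(x_1),\ e^{q_2(x_1)}x_2+h_2(x_1),\ \ldots,\
e^{q_n(x_1)}x_n+h_n(x_1)\right).
\]
We have $J\theta\equiv1$. Moreover $\theta$ is surjective, because $f$ is
surjective and $\theta$ is bijective between fibers of the first
coordinate.

By construction $\theta$ is as close as we wish to $A_i$ on
$\Delta_i\times Q$. For $i=0$ this gives (i). For $i\ge 1$ it gives (ii),
by Lemma~\ref{basic} applied to $A_i$.
\end{proof}

\subsection{Passing to the limit}

\begin{theorem}\label{main}
Let $F_0\in\mathcal S$, let $P_0$ be a polydisc centered at the origin,
$U\subset\C^n$ a non-empty open set and $\varepsilon>0$.

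Then there is a volume-preserving map $F$ such that
\begin{enumerate}
\item $\|F-F_0\|<\varepsilon$ on $P_0$,
\item $U\subset F(\C^n)$,
\item $\lambda\{x\in\C^n\setminus P_0:F(x)\notin U\}<\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $U=\bigcup_{j\ge1}K_j$ with $K_j$ compact and put
$\eta_0=\varepsilon/3$. For $j\ge1$ we construct maps $F_j\in\mathcal S$,
polydiscs $P_j\supset P_{j-1}$, compact sets
$L_j\subset P_j\setminus P_{j-1}$ and numbers $0<\eta_j\le\eta_{j-1}/2$
such that:
\begin{itemize}
\item[(a)] $\|F_j-F_{j-1}\|\le\eta_{j-1}$ on $P_{j-1}$.
\item[(b)] $\lambda(P_j\setminus(P_{j-1}\cup L_j))<2^{-j}\varepsilon$.
\item[(c)] Every entire map $G$ with $\|G-F_j\|\le2\eta_j$ on $P_j$
satisfies $K_j\subset G(L_j)\subset U$.
\end{itemize}

Assume that $F_{j-1}$, $P_{j-1}$ and $\eta_{j-1}$ are given. Since
$F_{j-1}$ is open and surjective, $N=F_{j-1}^{-1}(U)$ is non-empty and
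contains a compact set $K$ with $K_j\subset F_{j-1}(K)$.

We apply Proposition~\ref{fold} to $P_{j-1}$, $N$, $K$ and $R_0=j$, with
the coordinate of index $j$ modulo $n$ in the role of the first one. Let
$P_j=P'$, $L_j=L$ and $F_j=F_{j-1}\circ\theta$. For small $\delta$ we
obtain (a) and (b). Furthermore $K_j\subset F_j(L_j^\circ)$ and
$F_j(L_j)\subset U$. Hence Lemma~\ref{basic} provides a number $\eta_j$
satisfying (c).

All radii of $P_j$ tend to infinity. By (a) the maps $F_j$ converge
locally uniformly to a map $F$ with $JF\equiv1$, and
$\|F-F_j\|\le2\eta_j$ on $P_j$ for all $j\ge0$. This gives (i). By (c) we
have $K_j\subset F(L_j)\subset U$ for all $j\ge1$. This gives (ii), and
together with (b) it gives (iii).
\end{proof}

\begin{corollary}\label{most}
For every non-empty open set $U\subset\C^n$ and every $\varepsilon>0$
there is a volume-preserving map $F$ with
\[
U\subset F(\C^n),\qquad\lambda(\C^n\setminus F^{-1}(U))<\varepsilon.
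\]
\end{corollary}

\begin{proof}
Take a translation $F_0$ and a small polydisc $P_0$ with
$F_0(P_0)\subset U$. After decreasing $\varepsilon$, the map given by
Theorem~\ref{main} also satisfies $F(P_0)\subset U$.
\end{proof}

\begin{corollary}\label{outer}
For every measurable set $A\subset\C^n$ and every $\varepsilon>0$ there is
a volume-preserving map $F$ with $A\subset F(\C^n)$ and
$\lambda(F(\C^n)\setminus A)<\varepsilon$.
\end{corollary}

\begin{proof}
Choose a non-empty open set $U\supset A$ with
$\lambda(U\setminus A)<\varepsilon/2$ and apply Corollary~\ref{most} with
$\varepsilon/2$. The set $F(\C^n)\setminus U$ is the image of
$\C^n\setminus F^{-1}(U)$. By Lemma~\ref{basic} its volume is less than
$\varepsilon/2$.
\end{proof}

A countable dense set $A$ yields a dense range of volume less than
$\varepsilon$.

\section{Thin ranges}

The construction above gives no rate of decay for $\tau_F$. To obtain
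one, we fold explicitly, and in $n-1$ coordinates at once. In this section
$C$ denotes positive constants which do not depend on the points
considered.

\subsection{Proper projections}
First we need a range on which these $n-1$ coordinates are proper. We use
Poincar\'e's limit construction (compare \cite{RR}) for a shift-like
automorphism in the sense of \cite{BP}.

\begin{lemma}\label{horn}
There is a volume-preserving map $\Phi$ such that
\[
1+\|x\|\le C(1+|x_i|)\qquad\forall x\in\Phi(\C^n),\ 1\le i\le n-1.
\]
\end{lemma}

\begin{proof}
Let
\[
G(z)=(z_1^2+2z_n,2z_1,\ldots,2z_{n-1})
\]
and let $\Lambda$ be the linear part of $G$. Then $JG\equiv\det\Lambda$,
so the maps $\Psi_j=G^j\circ\Lambda^{-j}$ are volume-preserving. From
$1+\|G(z)\|\le(1+\|z\|)^2$ we obtain
\[
1+\|\Psi_j(z)\|\le(1+2^{-j}\|z\|)^{2^j}\le e^{\|z\|}.
\]
By Montel's theorem a subsequence converges to a volume-preserving map
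$\Psi$.

Define $\sigma(z)=\max_{2\le i\le n}2^{1-i}|z_i|$ and
\[
Z=\left\{z:\sigma(z)\le\max\{2^{n+1},2^{-n}|z_1|\}\right\}.
\]
We claim that $G(Z)\subset Z$. Observe that
$\sigma(G(z))\le\max\{|z_1|,\sigma(z)\}$. Let $z\in Z$. If
$|z_1|\le2^{n+1}$, then $\sigma(G(z))\le2^{n+1}$. If $|z_1|>2^{n+1}$, then
$\sigma(z)\le|z_1|$ and therefore
\[
|z_1^2+2z_n|\ge|z_1|^2-2^n|z_1|\ge2^n|z_1|\ge2^n\sigma(G(z)).
\]
This proves the claim.

Since $Z$ is a closed neighborhood of $0$ and $\Lambda^{-j}z\to0$, it
follows that $\Psi(\C^n)\subset Z$. On $Z$ we have
$|z_i|\le\max\{4^n,|z_1|/2\}$ for $i\ge2$. Hence we may take for $\Phi$
the map $\Psi$ followed by
\[
z\mapsto(z_1,z_1+z_2,\ldots,z_1+z_{n-1},z_n).\qedhere
\]
\end{proof}

\subsection{The folding function}
For an integer $k\ge2$ we consider the classical function (see \cite{N})
\[
f(z)=\int_0^ze^{\zeta^k}\,d\zeta.
\]

\begin{lemma}\label{asym}
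There is a finite set $B\subset\C$ such that for every $z\in\C$ some
$b\in B\setminus\{f(z)\}$ satisfies
\[
|f'(z)|\ge C^{-1}(1+|z|)^{k-1}|f(z)-b|,\qquad
\bigl|\log|f(z)-b|\bigr|\le C(1+|z|)^k.
\]
\end{lemma}

\begin{proof}
Since $\bigl|\log|f'(z)|\bigr|\le|z|^k$, it suffices to find $b$ with
\begin{equation}\label{comp}
C^{-1}|f'(z)|\le(1+|z|)^{k-1}|f(z)-b|\le C|f'(z)|.
\end{equation}
For $\omega^k=-1$ let $b_\omega=\lim_{t\to+\infty}f(\omega t)$. Every
$z\ne0$ can be written as $z=\omega s^{1/k}$ with $\omega^k=-1$ and
$|\arg s|\le\pi$. Then $f'(z)=e^{-s}$ and
\[
b_\omega-f(z)=\frac\omega k\int_s^\infty e^{-w}w^{\frac1k-1}\,dw.
\]
By Cauchy's theorem we may integrate along the ray $w=s+tu$, $t\ge0$,
where $u=e^{i\pi/4}$ if $\arg s\ge0$ and $u=e^{-i\pi/4}$ otherwise. On
this ray $|w|\ge|s|/\sqrt2$. Dominated convergence shows that
\[
\int_0^\infty e^{-tu}\left(1+\frac{tu}s\right)^{\frac1k-1}u\,dt\to1
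\qquad(|s|\to\infty),
\]
uniformly in $\arg s$. Hence
$k|z|^{k-1}|f(z)-b_\omega|/|f'(z)|\to1$, and \eqref{comp} holds outside
some disc $\Delta$. On $\Delta$ it holds with one further point
$b\notin f(\Delta)$, by compactness.
\end{proof}

\subsection{The volume estimate}

\begin{theorem}\label{thin}
Let $0\le a<n-1$. Then there is a volume-preserving map $F$ with
\[
\int_{F(\C^n)}\bigl(\log(e+\|y\|)\bigr)^a\,d\lambda(y)<\infty.
\]
In particular $\tau_F(R)=O((\log R)^{-a})$.
\end{theorem}

\begin{proof}
Let $m=n-1$. Choose $k$ with $a<m-2n/k$ and put $\gamma=m-n/k>0$. The map
\[
\Theta(x)=\left(f(x_1),\ldots,f(x_m),\frac{x_n}{f'(x_1)\cdots f'(x_m)}\right)
\]
is volume-preserving. Let $F=\Theta\circ\Phi$ with $\Phi$ as in
Lemma~\ref{horn}.

Let $x\in\Phi(\C^n)$, $y=\Theta(x)$ and $\rho=1+\|x\|$. For $i\le m$ let
$b_i\in B$ be the point which Lemma~\ref{asym} assigns to $x_i$. Put
$t_i=\log|y_i-b_i|$ and $t=(t_1,\ldots,t_m)$. The two lemmas give
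$1+\|t\|\le C\rho^k$ and
\[
|y_n|\le C\rho^{1-m(k-1)}e^{-(t_1+\ldots+t_m)}.
\]
Since $1-m(k-1)=-k\gamma$, it follows that
\begin{equation}\label{Wb}
|y_n|\le C(1+\|t\|)^{-\gamma}e^{-(t_1+\ldots+t_m)}.
\end{equation}

For $b\in B^m$ let $W_b$ be the set of all $y$ which satisfy $y_i\ne b_i$
for $i\le m$ and \eqref{Wb}. We have shown that these finitely many sets
cover $F(\C^n)$. On $W_b$ we have $\log(e+\|y\|)\le C(1+\|t\|)$.

We integrate first over $y_n$ and then use polar coordinates around each
$b_i$, in which the area element is $2\pi e^{2t_i}dt_i$. The exponential
factors cancel, and
\[
\int_{W_b}\bigl(\log(e+\|y\|)\bigr)^a\,d\lambda
\le C\int_{\R^m}(1+\|t\|)^{a-2\gamma}\,dt.
\]
This is finite, because $2\gamma-a>m$.
\end{proof}

\section{Spreading and lower bounds}\label{sec-spread}

A volume-preserving map has a small range only if it takes its values
many times. We bound this multiplicity by the area of the fibers of a
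projection, for all fibers outside a very small exceptional set. Such
average Bezout estimates go back to Carlson (\cite{C}) and Gruman
(\cite{G}). In general the exceptional set is unavoidable (\cite{CS}).

In this section constants $C$ depend only on $n$. Let $B_r$ be the open
euclidean ball of radius $r$ around $0\in\C^n$ and
$\beta=\frac i2\sum dz_j\wedge d\bar z_j$. Fix radii
\[
1>r_0>r_1>\ldots>r_n=1/2.
\]
Let $V$ be a closed complex submanifold of $B_1$ of pure dimension
$d\ge1$ and $u$ a locally integrable plurisubharmonic function on $V$.
Then
\begin{equation}\label{cln}
\int_{V\cap B_{r_j}}i\partial\bar\partial u\wedge\beta^{d-1}
\le C\int_{V\cap B_{r_{j-1}}}|u|\,\beta^d\qquad(1\le j\le n).
\end{equation}
To see this, insert a fixed cut-off function which equals $1$ on
$B_{r_j}$ and has support in $B_{r_{j-1}}$, and integrate by parts.

We will also use that for every measurable $E\subset\C$ and every
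$\zeta\in\C$
\begin{equation}\label{rearr}
\int_E\frac{d\lambda(w)}{|\zeta-w|}\le2\sqrt{\pi\lambda(E)}.
\end{equation}
Indeed, among sets of given area, a disc centered at $\zeta$ maximizes
the integral.

\subsection{Random fibers}
Let $M\ge e$ and $D=\{c\in\C:|c|\le M\}$, and let $\mu$ be the normalized
area measure on $D$. The next lemma resembles the summation over the points
of a discrete set in \cite{W}, but uses integration against a measure.

\begin{lemma}\label{spread}
For every probability measure $\nu$ on $D$ and every $s>0$,
\[
\mu\left\{c\in D:\int\log\frac{2M}{|w-c|}\,d\nu(w)>s\right\}\le4e^{-s}.
\]
\end{lemma}

\begin{proof}
Denote the integral by $I(c)$. Jensen's inequality and \eqref{rearr} give
\[
\int e^{I}d\mu\le\iint\frac{2M}{|w-c|}\,d\mu(c)\,d\nu(w)\le4.
\]
The assertion now follows from Markov's inequality.
\end{proof}

Let $H:B_1\to D^n$ be a locally biholomorphic map. For $0\le j\le n-1$
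and $c\in D^j$ define
\[
V(c)=\{H_1=c_1,\ldots,H_j=c_j\},\qquad
v_j(c)=\int_{V(c)\cap B_{r_j}}\beta^{n-j}.
\]
Each $V(c)$ is empty or a closed submanifold of $B_1$ of dimension $n-j$.
The functions $v_j$ are finite and lower semicontinuous, and $v_0$ is a
constant depending only on $n$.

\begin{proposition}\label{bezout}
For every $s>0$ there is a set $E\subset D^{n-1}$ with
$\mu^{n-1}(E)\le4ne^{-s}$ such that $v_{n-1}(c)\le Cs^{n-1}$ for all
$c\notin E$.
\end{proposition}

\begin{proof}
Fix $1\le j\le n-1$ and $c\in D^{j-1}$. We claim that
\[
v_j(c,c_j)\le Cs\,v_{j-1}(c)
\]
for all $c_j$ outside a set of $\mu$-measure at most $4e^{-s}$.

If $v_{j-1}(c)=0$, both sides vanish. Otherwise let $\nu$ be the image
under $H_j$ of the normalized volume measure of $V(c)\cap B_{r_{j-1}}$.
Apply \eqref{cln} on $V(c)$ to $u=\log(|H_j-c_j|/2M)\le0$. The
Poincar\'e--Lelong formula yields
\[
v_j(c,c_j)\le C\,v_{j-1}(c)\int\log\frac{2M}{|w-c_j|}\,d\nu(w).
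\]
Thus the claim follows from Lemma~\ref{spread}. The proposition follows
from the claim for $j=1,\ldots,n-1$ and Fubini's theorem.
\end{proof}

\subsection{Multiplicities}
Let $N(y)$ be the number of points of $H^{-1}(y)$ in $B_{1/2}$. For
$c\in D^{n-1}$ let
\[
W_c=\{\zeta\in\C:(c,\zeta)\in H(B_1)\}=H_n(V(c)).
\]
This is a bounded open set. The following use of the Cauchy transform is
taken from Alexander's proof of area inequalities (\cite{A}; compare
\cite{ATU}).

\begin{lemma}\label{slice}
For every $c\in D^{n-1}$,
\[
\int_\C N(c,\zeta)\,d\lambda(\zeta)\le C\,\lambda(W_c)\,v_{n-1}(c).
\]
\end{lemma}

\begin{proof}
Let
\[
g(\zeta)=\frac1\pi\int_{W_c}\frac{d\lambda(w)}{\zeta-w}.
\]
By \eqref{rearr} we have $|g|^2\le4\lambda(W_c)/\pi$. On $W_c$ we have
$\partial g/\partial\bar\zeta=1$, so $g=\bar\zeta+h$ with $h$
holomorphic. Hence
\[
\frac{\partial^2|g|^2}{\partial\zeta\,\partial\bar\zeta}=1+|h'|^2\ge1
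\quad\text{on }W_c.
\]
On the curve $V(c)$ the function $u=|g\circ H_n|^2$ therefore satisfies
$i\partial\bar\partial u\ge i\,dH_n\wedge d\bar H_n$. Since
\[
\int_\C N(c,\zeta)\,d\lambda(\zeta)
=\int_{V(c)\cap B_{1/2}}\frac i2\,dH_n\wedge d\bar H_n,
\]
the assertion follows from \eqref{cln} with $j=n$.
\end{proof}

For the exceptional fibers a crude bound is enough.

\begin{lemma}\label{crude}
If $|JH|\ge1/M$ on $B_1$, then $N(y)\le CM^{2n(n+1)}$ for all $y$.
\end{lemma}

\begin{proof}
On $B_{1/2}$ the first and second derivatives of $H$ are bounded by $CM$.
By Cramer's rule the inverse of the differential is bounded by $CM^n$.
Let $x\ne x'$ be points of $B_{1/2}$ with $H(x)=H(x')$. Taylor's formula
gives $\|x-x'\|\le CM^{n+1}\|x-x'\|^2$. Thus the points counted by $N(y)$
have mutual distance at least $C^{-1}M^{-n-1}$, and a comparison of
volumes finishes the proof.
\end{proof}

\subsection{The volume of the range}

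\begin{proposition}\label{local}
Let $M\ge e$ and let $H:B_1\to\C^n$ be holomorphic with $\|H\|\le M$ and
$|H_1(0)|\ge M^{1/2}$. Assume that $JH$ equals a constant $\kappa$ with
$|\kappa|\ge1/M$. Then the set
\[
W=\{y\in H(B_1):|y_1|>M^{1/4}\}
\]
satisfies
\[
\lambda(W)\ge\frac{|\kappa|^2}{C(\log M)^{n-1}}.
\]
\end{proposition}

\begin{proof}
Let $X=\{x\in B_{1/2}:|H_1(x)|>M^{1/4}\}$ and
$\vartheta=\lambda(X)/\lambda(B_{1/2})$. The sub-mean value inequality for
$\log|H_1|$ gives $\frac12\le\vartheta+\frac14(1-\vartheta)$, that is,
$\vartheta\ge\frac13$. With $c_0=\lambda(B_{1/2})/3$ we obtain
\begin{equation}\label{total}
c_0|\kappa|^2\le\int_X|JH|^2\,d\lambda
=\int_{\{|y_1|>M^{1/4}\}}N(y)\,d\lambda(y).
\end{equation}

Let $s=C_1\log M$ and let $E$ be the set given by
Proposition~\ref{bezout}. By Lemma~\ref{crude}, the points $y=(c,\zeta)$
with $c\in E$ contribute at most
\[
4nM^{-C_1}\cdot(\pi M^2)^n\cdot CM^{2n(n+1)}
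\]
to the right hand side of \eqref{total}. Since $M\ge e$, we can choose
$C_1$, depending only on $n$, such that this is at most
$\frac12c_0M^{-2}\le\frac12c_0|\kappa|^2$.

By Lemma~\ref{slice} and Proposition~\ref{bezout}, the remaining points
contribute at most
\[
Cs^{n-1}\int_{\{|c_1|>M^{1/4}\}}\lambda(W_c)\,d\lambda(c)
=Cs^{n-1}\lambda(W).
\]
Hence $\frac12c_0|\kappa|^2\le Cs^{n-1}\lambda(W)$.
\end{proof}

\begin{theorem}\label{thick}
Let $F$ be a volume-preserving map and $a>n-1$. Then
\[
\limsup_{R\to\infty}\,(\log R)^a\tau_F(R)=+\infty.
\]
\end{theorem}

\begin{proof}
Choose $\eta>0$ with $a>n-1+2n\eta$. The function
$T(r)=\log\sup_{B_r}\|F\|$ is increasing and unbounded. By Borel's
argument there are arbitrarily large $r$ with
\[
T\left(r+T(r)^{-\eta}\right)\le2T(r).
\]
Otherwise the sequence $\rho_{j+1}=\rho_j+T(\rho_j)^{-\eta}$, started at a
large $\rho_0$, would satisfy $T(\rho_j)\ge2^jT(\rho_0)$. It would then be
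bounded, although $T(\rho_j)\to\infty$.

Take such an $r$ and write $T=T(r)$, $\delta=T^{-\eta}$ and $M=e^{2T}$.
Choose $p\in\overline{B_r}$ with $\|F(p)\|=e^T$. After permuting the
components of $F$, which changes at most the sign of $JF$, we have
$|F_1(p)|=M^{1/2}$.

For large $r$ the map $H(x)=F(p+\delta x)$ satisfies the assumptions of
Proposition~\ref{local} with $|\kappa|=\delta^n$. Thus for $R=e^{T/2}$ we
obtain
\[
(\log R)^a\tau_F(R)\ge\frac{(T/2)^a\,T^{-2n\eta}}{C(2T)^{n-1}}.
\]
The right hand side tends to infinity with $r$.
\end{proof}

\section{Appendix}

The following model shows that the power of $\log M$ in
Proposition~\ref{local} is exact. Thus the gap at $a=n-1$ arises only in
passing from the ball to entire maps.

Let $m=n-1$, $\nu\ge1$ and
\[
H(z)=\left(e^{m\nu}+e^{\nu z_1},\ e^{\nu z_2},\ldots,e^{\nu z_m},\
\nu^{-m}e^{-\nu(z_1+\ldots+z_m)}z_n\right).
\]
Then $JH\equiv1$, and the assumptions of Proposition~\ref{local} hold with
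$M=2e^{m\nu}$. The map $H$ has period $2\pi i/\nu$ in each of
$z_1,\ldots,z_m$. Hence $H(B_1)$ is contained in the image of
\[
\{z:|\operatorname{Re}z_j|\le1,\ |\operatorname{Im}z_j|\le\pi/\nu\
(j\le m),\ |z_n|\le1\}.
\]
By Lemma~\ref{basic} it follows that
\[
\lambda(H(B_1))\le\pi(4\pi/\nu)^m\le C(\log M)^{1-n}.
\]

\end{document}
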